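\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Local existence and uniqueness for the inhomogeneous Euler equations
with vanishing density: tame estimates for a degenerate system}
\author{Claude}
\date{Autonomous unpublished manuscript}

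\begin{document}
\maketitle

\begin{abstract}
We solve the Cauchy problem, locally in time, for the inhomogeneous
incompressible Euler equations when the density has compact support and
vanishes like any positive power of the distance to the vacuum.
The data are smooth, of arbitrary size and vorticity, and satisfy a
Taylor-type sign condition, without which ill-posedness can occur.
Earlier existence theorems need a positive lower bound for the density in the
fluid; we remove it by factoring a power of the distance out of the pressure.
\end{abstract}

\section{Introduction}

We consider an ideal incompressible fluid of variable density in $\RR^d$,
$d\ge2$, as described for instance in \cite{Lions}. Given a body force
$g\in C^\infty(\RR^{1+d};\RR^d)$, possibly zero, the density $\rho\ge0$, the
velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\D_t\rho+u\cdot\na\rho=0,\\
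&\rho(\D_tu+u\cdot\na u)+\na p=\rho g,\\
&\dv u=0,\\
&\rho|_{t=0}=\rho_0,\qquad(\rho u)|_{t=0}=\rho_0u_0 .
\end{aligned}\right.
\end{equation}
Where $\rho>0$, the pressure solves
\begin{equation}\label{press}
-\dv\Big(\frac1\rho\na p\Big)=\tr\big((Du)^2\big)-\dv g .
\end{equation}

\medskip
\noindent{\it The case $\inf\rho_0>0$: No vacuum.}
Equation \eqref{press} is then uniformly elliptic. Local well-posedness goes
back to Marsden \cite{Ma} and to Beir\~ao da Veiga and Valli \cite{BV}. It was
extended to critical Besov spaces in \cite{Da,DF}. For recent work on blow-up
with a force, see \cite{CLM}.

\medskip
\noindent{\it The case $\rho_0=1_\Omega$: Liquid drops and water waves.}
Here there is a vacuum, but \eqref{press} is still uniformly elliptic in the
fluid. The problem is well posed when the outward normal derivative of $p$ is
negative on the free surface \cite{Wu,La,Li2,CS1}. Without this Taylor
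condition it may be ill posed \cite{Eb}.

\medskip
\noindent{\it The degenerate case: A density tending to zero.}
For viscous fluids such densities are covered by \cite{Lions,DM}. For
compressible ideal gases they lead to the physical vacuum problem, solved in
\cite{CS2,JM,IT}. For \eqref{Euler}, to our knowledge, the local existence of
regular solutions has remained open. Equation \eqref{press} is now singular
along a moving boundary, and the buoyancy frequency
$|\na\rho\cdot\na p|^{1/2}/\rho$ is unbounded there. In contrast with an
isentropic gas, the pressure is nonlocal and the vorticity is not transported.

We treat this case. Throughout, $\Omega$ is a bounded domain with smooth
connected boundary, and
\begin{equation}\label{rho0}
\rho_0=\vp^a\ \text{ in }\Omega,\qquad\rho_0=0\ \text{ outside }\Omega .
\end{equation}
Here $a>0$ is arbitrary, and $\vp\in C^\infty(\overline\Omega)$ is positive in
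$\Omega$, with $\vp=0$ and $\na\vp\ne0$ on $\D\Omega$.

The starting point is that \eqref{press} is the equation
$\dv(\vp^{-a}\na\Psi)=f$ met by Bresch and M\'etivier \cite{BM} for the stream
function of a lake whose depth vanishes at the shore. Building on
\cite{GS,BCM}, they write $\Psi=\vp^{a+1}\Phi$. They control $\Phi$ by
repeatedly integrating a Fuchsian equation in the normal variable, at the
price of tangential derivatives. We apply this idea to the pressure, within
the whole linearized evolution. The resulting loss is proportional to the
number of normal derivatives, so it becomes a fixed loss in an anisotropic
scale of norms.

Other ingredients are borrowed as well. The Nash--Moser approach to free
surfaces, and the use of Lie derivatives of a divergence free unknown, come
from Lindblad \cite{Li1,Li2}. Nash--Moser schemes in anisotropic scales were
used by Alinhac \cite{Al}. Our uniqueness proof is a relative energy argument
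in the manner of \cite{Daf}.

Section 2 contains the statements, including the key estimate for a degenerate
linear system. Sections 3, 4 and 5 prove this estimate: we localize, bound the
derivatives tangent to the boundary, and then recover the normal ones.
Section 6 turns it into tame estimates, and Section 7 deals with the nonlinear
problem. The symbols $\na$, $D$ and $\dv$ refer to the space variables only.

\section{Main results}

Let $\eta(t,x)$, $x\in\overline\Omega$, be the flow of $u$, and put $M=D\eta$,
$J=\det M$. Then $\rho\circ\eta=\vp^a$, and we look for the pressure in the
form $p\circ\eta=\vp^{a+1}\Phi$. Set
\begin{equation}\label{G}
\cG\Phi:=\vp^{-a}\na(\vp^{a+1}\Phi)=\vp\na\Phi+(a+1)\Phi\na\vp .
\end{equation}
In the fluid, \eqref{Euler} becomes a system with smooth coefficients on
$Q=[0,T]\times\overline\Omega$:
\begin{equation}\label{Lag}
\begin{gathered}
\cF(\eta,\Phi):=\big(\D_t^2\eta+M^{-T}\cG\Phi-g(t,\eta),\ J-1\big)=0,\\
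\eta|_{t=0}=x,\qquad\D_t\eta|_{t=0}=u_0 .
\end{gathered}
\end{equation}
The initial value $\Phi_0$ of $\Phi$ is determined by the data. It is the
unique solution in $C^\infty(\overline\Omega)$ (see Corollary \ref{ell}) of
\begin{equation}\label{Phi0}
-\dv\cG\Phi_0=\tr\big((Du_0)^2\big)-\dv g(0,\cdot).
\end{equation}
Since $\na p=0$ on the boundary, the usual Taylor condition never holds. Its
substitute is
\begin{equation}\label{sign}
\Phi_0>0\quad\text{on }\D\Omega .
\end{equation}

\begin{defi}
A Lipschitz solution of \eqref{Euler} on $[0,T]$ is a pair $(\rho,u)$ such that

{\rm i)} $u\in W^{1,\infty}((0,T)\times\RR^d)$, $\dv u=0$, and $u(0)=u_0$ in
$\Omega$,

{\rm ii)} $\rho$ is $\rho_0$ transported by the flow of $u$,

{\rm iii)} for almost all $t$, $\rho(\D_tu+u\cdot\na u-g)$ is a gradient in
$\mathcal D'(\RR^d)$.
\end{defi}

\begin{theo}\label{main}
Let $\rho_0$ be given by \eqref{rho0}. Let $u_0\in C^\infty(\overline\Omega)$
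be divergence free, and assume \eqref{sign}.

{\rm i)} {\bf(Existence)} For some $T>0$, \eqref{Lag} has a solution in
$C^\infty(Q)$ and \eqref{Euler} has a Lipschitz solution $(\rho,u)$ on $[0,T]$.

{\rm ii)} {\bf(Regularity)} One can take $u\in C_c^\infty([0,T]\times\RR^d)$,
and
\[
\rho=R_+^a,\qquad p=R_+^{a+1}P,\qquad R,P\in C^\infty([0,T]\times\RR^d),
\]
with $\na R\ne0$ and $P>0$ on $\{R=0\}$.

{\rm iii)} {\bf(Uniqueness)} Any Lipschitz solution on $[0,T']$, $T'\le T$,
with the same data has the same density $\rho$ and the same momentum $\rho u$.
\end{theo}

The velocity in the vacuum is not determined by \eqref{Euler}, so iii) is the
natural form of uniqueness. The theorem rests on the following linear system,
for a vector field $\zeta$ and a scalar $\phi$ on $Q$:
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\cP\zeta-\na(c\,\zeta\cdot\na\vp)+\cG\phi=F,\qquad
\cP=A_2\D_t^2+A_1\D_t+A_0,\\
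&\dv\zeta=h .
\end{aligned}\right.
\end{equation}
No boundary condition is imposed. The matrices $A_i$ and the function $c$ are
smooth on $Q$, and for some $\nu>0$
\begin{equation}\label{pos}
A_2=A_2^T\ge\nu I,\qquad\text{and either }c\ge\nu\text{ or }c\equiv0 .
\end{equation}

Let $Z_0=\D_t$, and let $Z_1,Z_2,\dots$ be finitely many generators of the
module of smooth vector fields on $\overline\Omega$ tangent to $\D\Omega$. We
write $Z^\alpha$ for a product of $|\alpha|$ of the fields $Z_i$, $i\ge0$, and
set
\begin{equation}\label{norm}
|f|_n=\max_{|\alpha|+3|\beta|\le n}\|Z^\alpha\D_x^\beta f\|_{L^\infty(Q)} .
\end{equation}
Thus a normal derivative has weight three. We denote by $E$ the Fr\'echet
space of smooth functions on $Q$, scalar or vector valued, which are flat at
$t=0$, that is, vanish there to infinite order.

\begin{theo}\label{key}
There is an integer $r=r(a,d)$ with the following property. Under \eqref{pos},
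for all $(F,h)\in E$ the system \eqref{lin} has a unique solution
$(\zeta,\phi)\in E$. If $\lambda\ge1$, $N\ge r$ and
\begin{equation}\label{hyp}
|(A_0,A_1,A_2,c,F,h)|_{n+r}\le K\lambda^n\qquad\text{for }0\le n\le N,
\end{equation}
then
\begin{equation}\label{est}
|(\zeta,\phi)|_n\le C\lambda^{n+r}\qquad\text{for }0\le n\le N-r,
\end{equation}
where $C$ depends only on $N,K,\nu,T,a$ and $\vp$.
\end{theo}

The sign condition cannot simply be dropped. The next statement adapts Ebin's
example \cite{Eb} to our densities.

\begin{prop}\label{ill}
Let $d=2$, $g=0$, $\vp=1-|x|^2$ on the unit disc, and $u_0=(-x_2,x_1)$. Let
$O_t$ be the rotation of angle $t$. Then
$\overline U=\big(O_tx,\,-\frac1{2a+2}\big)$ solves \eqref{Lag}. There are no
$T>0$, $m$ and $C$ such that every divergence free $u_1$ in a $C^\infty$
neighborhood of $u_0$ is the initial velocity of a solution $U$ of \eqref{Lag}
with
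\[
\|U-\overline U\|_{C^3(Q)}\le C\|u_1-u_0\|_{C^m(\overline\Omega)} .
\]
\end{prop}

\begin{rem}
Condition \eqref{sign} holds as soon as the right hand side of \eqref{Phi0} is
nonnegative and not identically zero. Indeed $p_0=\vp^{a+1}\Phi_0$ is then
positive in $\Omega$, by the strong maximum principle. On $\D\Omega$,
\[
\dv\cG(1+\Lambda\vp)=(a+2)\Lambda|\na\vp|^2+(a+1)\Delta\vp ,
\]
which is positive for large $\Lambda$. By comparison,
$p_0\ge\eps\vp^{a+1}(1+\Lambda\vp)$ near $\D\Omega$ for some $\eps>0$. So when
$g$ is zero or a uniform gravity, Theorem \ref{main} applies to every
nonconstant irrotational $u_0$, whatever $a$ and $\vp$. Moreover \eqref{sign}
is an open condition on $u_0$.
\end{rem}

\begin{rem}
We work with $C^\infty$ data and do not look for the minimal regularity. The
borderline case $\min_{\D\Omega}\Phi_0=0$ and other kinds of vacuum, such as
isolated zeros of $\rho_0$, are not treated.
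\end{rem}

\section{Localization}\label{secloc}

In Sections 3 to 5 we prove Theorem \ref{key}. We assume \eqref{hyp}. For
smooth data it holds with $\lambda=1$, any $N$ and some $K=K(N)$, so the
estimates will also show that the solution is smooth. The sign $\lesssim$
hides constants with the dependence stated in the theorem.

Say that $f$ has \emph{margin} $m$ if $|f|_{n+m}\lesssim\lambda^n$ for
$0\le n\le N$. By the Leibniz and chain rules, products and smooth functions
of such quantities have margin $m$. A derivative lowers the margin by at most
$3$. The data have margin $r$, and the coefficients and sources of the
equations written below are obtained from them by a fixed number of such
operations. We take $r$ so large that they all have margin $2$.

\bigskip
\noindent\emph{Coordinates near the boundary.}
The flow of a field $Y$ with $Y\vp=1$ identifies a collar $\{\vp\le\delta\}$
with $\D\Omega\times[0,\delta]$. We cover the collar by finitely many charts
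$(x',y)$, where $y=\vp$ and $x'$ are local coordinates on $\D\Omega$. The
Lebesgue measure is $\mu\,dx'dy$, with $\mu$ smooth and positive. In a chart
we may take for the $Z_i$ the commuting fields $\D_t$, $\D_{x'_i}$ and
$y\D_y$. The norm \eqref{norm} is then locally equivalent to
\begin{equation}\label{normloc}
\max_{|\alpha|+3j\le n}\|Z^\alpha\D_y^jf\|_{L^\infty}.
\end{equation}
Away from the boundary it is equivalent to the $C^n$ norm. As in
\cite[Section 4]{BM} we use, for $\tau>0$, the operators
\[
I_\tau f(y)=\int_0^1s^{\tau-1}f(sy)\,ds .
\]
They commute with the $Z_i$ and satisfy
\begin{equation}\label{I}
(y\D_y+\tau)I_\tau f=f,\qquad\D_yI_\tau=I_{\tau+1}\D_y .
\end{equation}

\medskip
\noindent\emph{Reduction to $h=0$.}
Let $\chi\in C_c^\infty([0,\delta))$ be equal to $1$ near $0$. The field
$\zeta_1=\chi(y)\mu^{-1}yI_1(\mu h)\,\D_y$ does not depend on the chart, and
$|\zeta_1|_n\le C_n|h|_n$ by \eqref{I}. The remainder
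\[
h_1=h-\dv\zeta_1=(1-\chi)h-\chi'\mu^{-1}yI_1(\mu h)
\]
is supported in a fixed compact subset of $\Omega$, and
$\|h_1\|_{C^n}\le C_n|h|_n$. So $\zeta_2=\na\Delta^{-1}h_1$, defined with the
Newtonian kernel, satisfies $|\zeta_2|_n\le C_n|h|_n$. Both fields belong to
$E$. Subtracting $\zeta_1+\zeta_2$ from $\zeta$ changes $F$ and lowers its
margin by at most $3$. From now on, $h=0$.

\section{Weak solutions and tangential estimates}

Write $w_n=w\cdot\na\vp$ and $\|f\|_s^2=\int_\Omega\vp^s|f|^2$. Let $V$ be the
Hilbert space of fields $w$ such that $\dv w=0$ in $\Omega$ and
\[
\|w\|_V^2=\|w\|_a^2+\|w_n\|_{a-1}^2<\infty .
\]
Multiply \eqref{lin} by $\vp^aw$, with $w\in V$ smooth up to the boundary, and
integrate by parts. The unknown $\phi$ disappears. This leads to the weak
problem: for all $t$ and all $w\in V$,
\begin{equation}\label{weak}
\int_\Omega\vp^a\,\cP\zeta\cdot w+a\int_\Omega\vp^{a-1}c\,\zeta_nw_n
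=\int_\Omega\vp^aF\cdot w+\int_\Omega\vp^{a-1}\ell\,w_n ,
\end{equation}
with $\ell=0$. We allow a scalar source $\ell$, flat at $t=0$, to accommodate
commutators. When $c\equiv0$, all the terms with weight $\vp^{a-1}$ in this
section are omitted, including the one in the definition of $V$.

\begin{prop}\label{tang}
For $\ell=0$, \eqref{weak} has a unique solution $\zeta\in C^\infty([0,T];V)$
which is flat at $t=0$. It is smooth in $[0,T]\times\Omega$, and
\begin{equation}\label{tangest}
|Z^\alpha\zeta|\lesssim\vp^{-(a+1)/2}\lambda^{|\alpha|+d}
\qquad\text{for }|\alpha|+d\le N .
\end{equation}
\end{prop}

\begin{proof}
{\bf a)} Let $\cE(\zeta)=\|\D_t\zeta\|_a+\|\zeta\|_V$. Take $w=\D_t\zeta$ in
\eqref{weak}, integrate in time, and integrate the last term by parts in $t$.
By \eqref{pos} and Gronwall's lemma, a solution with zero Cauchy data
satisfies
\begin{equation}\label{en}
\cE(\zeta)(t)^2\le C\int_0^t\big(\|F\|_a^2+\|\D_t\ell\|_{a-1}^2\big)\,dt' .
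\end{equation}
The constant involves only $T$, $a$, $\nu$ and the sup norms of $A_i$, $c$,
$\D_tA_2$, $\D_tc$. This proves uniqueness.

\medskip
{\bf b)} Suppose that the data and the solution also depend smoothly on
parameters $s$, and let $\D^\alpha$ be a derivative in $(t,s)$. Then
$\D^\alpha\zeta$ solves \eqref{weak} with the sources
\[
\begin{aligned}
F^\alpha&=\D^\alpha F-\sum_{0<\beta\le\alpha}\binom\alpha\beta
\sum_{i=0}^2\D^\beta A_i\,\D_t^i\D^{\alpha-\beta}\zeta,\\
\ell^\alpha&=\D^\alpha\ell-a\sum_{0<\beta\le\alpha}\binom\alpha\beta
\D^\beta c\,\D^{\alpha-\beta}\zeta_n .
\end{aligned}
\]
Put $\cE_m=\max_{|\alpha|\le m}\cE(\D^\alpha\zeta)$, and let $K_i$ bound the
derivatives in $(t,s)$ of order at most $i$ of the coefficients. By
\eqref{en},
\begin{equation}\label{enm}
\cE_m(t)^2\le C_m\int_0^t\Big(\sum_{|\alpha|\le m}
\big(\|\D^\alpha F\|_a^2+\|\D_t\D^\alpha\ell\|_{a-1}^2\big)
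+\sum_{i=1}^mK_{i+1}^2\,\cE_{m+1-i}^2\Big)dt' .
\end{equation}
Gronwall's lemma and induction on $m$ bound every $\cE_m$.

Without parameters, this applies to the Galerkin approximations in $V$, which
solve linear ODEs and are flat at $t=0$. Passing to the limit gives existence.
Applied to difference quotients in $s$, the same bounds show that the solution
is a smooth function of $s$ with values in $C^\infty([0,T];V)$ whenever the
data are smooth in $(s,t,x)$.

\medskip
{\bf c)} Let $\Theta$ be the flow at time $s$ of one of the fields $Z=Z_i$,
$i\ge1$. It is a diffeomorphism of $\overline\Omega$, and
$\vp\circ\Theta=\kappa\vp$ with $\kappa>0$ smooth in $(s,x)$. Define
\[
T^Z_sw=(\det D\Theta)\,(D\Theta)^{-1}\,w\circ\Theta .
\]
This map preserves the condition $\dv w=0$, and
\[
(\det D\Theta)\,w_n\circ\Theta=\kappa\,(T^Z_sw)_n+\vp\,T^Z_sw\cdot\na\kappa .
\]
Hence $T^Z_s$ is an automorphism of $V$. Changing variables in \eqref{weak}
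shows that $T^Z_s\zeta$ solves a problem of the same form, with $\ell=0$. The
terms containing $\na\kappa$ carry an additional factor $\vp$ and are included
in $A_0$. The new data still satisfy \eqref{pos}, with $\nu/2$, for small $s$.
They are linear combinations of the old data composed with $\Theta$, with
coefficients smooth in $(s,x)$.

Now apply b) to $T^{Z_{i_1}}_{s_1}\cdots T^{Z_{i_m}}_{s_m}\zeta$. At $s=0$, the
derivatives of order $i$ in $(t,s)$ of the new data are bounded by the
derivatives $Z^\alpha$, $|\alpha|\le i$, of the old ones. The margin being
$2$, we have $K_{i+1}\lesssim\lambda^{i-1}$ for $i\ge1$. So \eqref{enm} gives
$\cE_m\lesssim\lambda^m$ at $s=0$. Finally
\[
\D_sT^Z_sw\big|_{s=0}=Z\cdot\na w-w\cdot\na Z+(\dv Z)w
\]
differs from $Zw$ by a term of order zero. By induction on $|\alpha|$,
\[
\sup_t\|Z^\alpha\zeta\|_a\lesssim\lambda^{|\alpha|}\qquad\text{for }|\alpha|\le N .
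\]

\medskip
{\bf d)} Use the embedding $H^d\subset L^\infty$ in the interior, and on each
strip $y_0/2\le y\le2y_0$ in the variables $(x',y/y_0)$. This gives the
interior smoothness and \eqref{tangest}.
\end{proof}

\section{Vanishing of the pressure and normal regularity}

We now reconstruct $\phi$, remove the singular factor in \eqref{tangest}, and
estimate the normal derivatives.

\begin{lem}\label{lemq}
Let $\zeta$ be as in Proposition \ref{tang}. For each $t$ there is
$\phi\in C^\infty(\Omega)$ such that \eqref{lin} holds in $\Omega$, and
$q=\vp^{a+1}\phi-\vp^ac\,\zeta_n$ belongs to $W^{1,1}(\Omega)$ and has zero
trace.
\end{lem}

\begin{proof}
The field $W=\vp^a(F-\cP\zeta)-a\vp^{a-1}c\,\zeta_n\na\vp$ is smooth in
$\Omega$. It is integrable by the Cauchy--Schwarz inequality, since $a>0$. By
\eqref{weak} it is orthogonal to all divergence free
$w\in C^\infty(\overline\Omega)$. Using those with compact support, de Rham's
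theorem gives $W=\na q$, and $q\in W^{1,1}(\Omega)$. The normal trace of a
general $w$ is an arbitrary smooth function with mean zero, so the trace of
$q$ is constant. We normalize this constant to be zero and define $\phi$ from
$q$. Then $\cG\phi=F-\cP\zeta+\na(c\zeta_n)$ by \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
{\bf a)} In a boundary chart, let $\zeta'$ be the components of $\zeta$ along
the $\D_{x'_i}$. The component along $\D_y$ is $\zeta_n$. We pair the first
equation of \eqref{lin} with $\D_y$ and with the $\D_{x'_i}$, and call $F_y$,
$F'$ the corresponding pairings of $F$. Below, $P_m$ is a differential operator
of order $m$ in $(t,x')$ alone, with coefficients of margin $2$.

The constraint $\D_y(\mu\zeta_n)+\dv_{x'}(\mu\zeta')=0$ reads
\begin{equation}\label{N1}
\D_y\zeta_n=P_1\zeta .
\end{equation}
With \eqref{N1}, the normal equation takes the Fuchsian form
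\[
(y\D_y+a+1)\phi=G,\qquad G=F_y+P_2\zeta .
\]
By \eqref{tangest}, $G=O(y^{-(a+1)/2})$. So $I_{a+1}G$ is defined, and
$y^{a+1}(\phi-I_{a+1}G)$ is a function $q_0(t,x')$. Both $y^{a+1}I_{a+1}G$ and,
by integration of \eqref{N1}, $y^a\zeta_n$ tend uniformly to $0$ as $y\to0$.
Thus $q_0$ is the trace of $q$, which is zero by Lemma \ref{lemq}. Therefore
\begin{equation}\label{N2}
\phi=I_{a+1}G,\qquad\D_y(y\phi)=G-a\phi .
\end{equation}

The tangential equations are
\begin{equation}\label{N3}
\cP'\zeta'=F'-\cP''\zeta_n+\na_{x'}(c\,\zeta_n-y\phi).
\end{equation}
Here $\cP'$ and $\cP''$ are second order operators in $t$ alone, and the
leading matrix of $\cP'$ is uniformly positive definite. Differentiate
\eqref{N3} in $y$, and use \eqref{N1} and \eqref{N2}:
\begin{equation}\label{N4}
\cP'\D_y\zeta'=\D_yF'+P_3\zeta-\na_{x'}(G-a\phi).
\end{equation}

\medskip
{\bf b)} For $\gamma\ge0$ and an integer $m\ge0$, write $f\in X(\gamma,m)$ when
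\[
|Z^\alpha f|\lesssim y^{-\gamma}\lambda^{m+|\alpha|}
\qquad\text{for }m+|\alpha|\le N .
\]
We use three rules.
\begin{itemize}
\item $P_k$ maps $X(\gamma,m)$ to $X(\gamma,m+k)$, by the Leibniz rule.
\item $I_\tau$ preserves $X(\gamma,m)$ if $\tau>\gamma$.
\item If $\cP'f\in X(\gamma,m)$ and $f$ is flat at $t=0$, then
$f\in X(\gamma,m)$.
\end{itemize}
For the last one, write the ODE as a first order system for $(f,\D_tf)$ and
apply $Z^\alpha$. Then use Gronwall's lemma at fixed $(x',y)$ and induction on
$|\alpha|$.

Suppose that $\zeta\in X(\gamma,m)$ with $0<\gamma\le(a+1)/2$, and let
$\gamma'=\max(\gamma-\frac12,0)$. By \eqref{N1},
$\D_y\zeta_n\in X(\gamma,m+1)$. Since
$\int_y^\delta s^{-\gamma}ds+y^{1-\gamma}\lesssim y^{-\gamma'}$, integration
from $y=\delta$ gives $\zeta_n\in X(\gamma',m+1)$. By \eqref{N2},
$\phi\in X(\gamma,m+2)$, hence $y\phi\in X(\gamma',m+2)$. The right hand side
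of \eqref{N3} is thus in $X(\gamma',m+3)$, and so is $\zeta$.

By \eqref{tangest} we can start from $\gamma=(a+1)/2$ and $m=d$. After
$\lceil a+1\rceil$ steps we obtain
\[
\zeta\in X(0,m_0),\qquad m_0=d+3\lceil a+1\rceil .
\]

\medskip
{\bf c)} Assume that $\D_y^i\zeta\in X(0,m_0+3i)$ for all $i\le j$. The
derivative $\D_y^i$ of each coefficient or source in \eqref{N1}--\eqref{N4}
belongs to $X(0,3i)$. By \eqref{N1}, $\D_y^{j+1}\zeta_n\in X(0,m_0+3j+1)$. By
\eqref{I} and \eqref{N2}, for $i\le j$,
\[
\D_y^iG\quad\text{and}\quad\D_y^i\phi=I_{a+1+i}\,\D_y^iG
\quad\text{belong to }X(0,m_0+3i+2).
\]
Apply $\D_y^j$ to \eqref{N4}. The right hand side belongs to
$X(0,m_0+3j+3)$. The commutator $[\D_y^j,\cP']\D_y\zeta'$ is a sum of terms
$\D_y^iA\;\D_t^k\D_y^{j+1-i}\zeta'$, with $1\le i\le j$ and $k\le2$, where $A$
is a coefficient. As the margin is $2$, $\D_y^iA\in X(0,3i-2)$, so these terms
belong to the same class. The third rule gives
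$\D_y^{j+1}\zeta'\in X(0,m_0+3j+3)$, which completes the induction.

\medskip
{\bf d)} In the collar, the norms \eqref{normloc} of $\zeta$ and $\phi$ are
therefore $\lesssim\lambda^{n+m_0+2}$ when $n+m_0+2\le N$. In the interior
$\zeta$ is bounded by \eqref{tangest}. The bounds for $\phi$ there follow by
integrating
\[
\na(\vp^{a+1}\phi)=\vp^a\big(F-\cP\zeta+\na(c\zeta_n)\big)
\]
along paths starting in the collar. This proves \eqref{est} if $r\ge m_0+2$.
Since $N$ is arbitrary, all derivatives are bounded, and $(\zeta,\phi)\in E$.

If $(\zeta,\phi)\in E$ solves \eqref{lin} with $F=0$ and $h=0$, then
\eqref{en} gives $\zeta=0$. So $\vp^{a+1}\phi$ is constant in $x$, hence zero.
\end{proof}

As a by-product we recover the following known elliptic result; compare
\cite{GS,BCM,BM}.

\begin{cor}\label{ell}
For $f\in C^\infty(\overline\Omega)$, the equation $-\dv\cG\Phi=f$ has a unique
solution $\Phi\in C^\infty(\overline\Omega)$.
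\end{cor}

\begin{proof}
Apply Theorem \ref{key} with $\cP=\D_t^2$, $c\equiv0$, $F=0$ and
$h=\chi(t)f$, where $\chi$ is flat at $0$ and $\chi''(T)=1$. Take
$\Phi=\phi(T)$. For uniqueness, let $f=0$ and multiply by $\vp^{a+1}\Phi$.
This gives $\cG\Phi=0$, hence $\Phi=0$.
\end{proof}

\section{Tame estimates}

\subsection{Preliminary results}

In this section the indices of the norms are multiples of $3$ unless otherwise
stated. We may assume that $r$ is one too.

\begin{lem}\label{smooth}
There are linear operators $S_\theta:E\to E$, $\theta\ge1$, such that for
$k\le n$
\begin{equation}\label{S}
|S_\theta f|_n\le C_n\theta^{n-k}|f|_k,\qquad
|f-S_\theta f|_k\le C_n\theta^{k-n}|f|_n .
\end{equation}
\end{lem}

\begin{proof}
Extend $f$ by zero for $t<0$. Using a partition of unity, and cutting off after
smoothing, it suffices to work in $\{t\le T,\ y\ge0\}$ with the norms
\eqref{normloc}. The interior piece is treated in the same way with
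translations only.

Fix a Schwartz function $\omega$ supported in $[0,\infty)$, with integral $1$
and all higher moments zero. (One can average dilates of the kernel of
\cite[Ch.~VI, \S3.2]{St}.) Give the weight $w=1$ to the fields
$X=-\D_t,\ \D_{x'_i},\ -y\D_y$, and the weight $w=3$ to $X=\D_y$. Their forward
flows preserve the domain. Set
\[
S^X[\omega]=\int_0^\infty\omega(s)\exp(s\theta^{-w}X)\,ds ,
\]
and let $S_\theta$ be the product of these operators, with $S^{\D_y}$ acting
first. The fields commute with the factors, with two exceptions:
\[
\begin{aligned}
\D_y\,S^{-y\D_y}[\omega]&=S^{-y\D_y}[e^{-s/\theta}\omega]\,\D_y,\\
y\D_y\,S^{\D_y}[\omega]&=S^{\D_y}[\omega]\,y\D_y+S^{\D_y}[(s\omega)'] .
\end{aligned}
\]
Hence, for any kernel which is smooth on $[0,\infty)$ and rapidly decreasing
with its derivatives, each factor is bounded in every norm, uniformly in
$\theta$.

Taylor's formula gives $S^X[\omega]-1=\theta^{-wm}S^X[\omega_m]X^m$, where
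$\omega_m$ is such a kernel. Taking $wm=n-k$ proves the second estimate.

For kernels flat at $0$, $XS^X[\omega]=-\theta^wS^X[\omega']$. So each field in
$Z^\alpha\D_y^jS_\theta f$ can either be moved onto $f$ or be exchanged for a
factor $\theta^w$. If $|\alpha|+3j\le k$ we move them all. Otherwise, because
$3$ divides $k$, we can move fields of total weight exactly $k$ and exchange
the others. This proves the first estimate.
\end{proof}

As usual, \eqref{S} implies the interpolation inequalities between the norms.
In particular, let $f\in E$, $l\ge3$ and $\lambda\ge1$. If $|f|_l\le1$ and
$|f|_{N+l}\le\lambda^N$, then
\begin{equation}\label{interp}
|f|_{n+l-3}\le C\lambda^n\qquad\text{for all integers }0\le n\le N,
\end{equation}
whether or not $3$ divides $n$.

We use the Nash--Moser theorem in the following form, a special case of
\cite{LZ}; see also \cite{Ha}.

\begin{theo}\label{NM}
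Let $E$ be a Fr\'echet space with increasing norms and smoothing operators as
in \eqref{S}. Let $\cN:\{|U|_l<\eps\}\to E$ be a smooth map with $\cN(0)=0$.
Suppose that each $\cN'(U)$ has a linear right inverse $L(U)$, and that for all
$n$
\begin{equation}\label{tame}
\begin{aligned}
|\cN'(U)f|_n+|L(U)f|_n&\le C_n\big(|f|_{n+l}+|U|_{n+l}|f|_l\big),\\
|\cN''(U)(f,f)|_n&\le C_n\big(|f|_{n+l}+|U|_{n+l}|f|_l\big)|f|_l .
\end{aligned}
\end{equation}
Then the range of $\cN$ contains a neighborhood of $0$ in $E$.
\end{theo}

\subsection{The linearized equations}

\begin{prop}\label{proptame}
Let $U^0=(\eta^0,\Phi^0)\in C^\infty(Q)$, with $\det D\eta^0>0$ on $Q$ and
$\Phi^0>0$ on $[0,T]\times\D\Omega$. Then $\cN(U)=\cF(U^0+U)-\cF(U^0)$
satisfies the assumptions of Theorem \ref{NM} for some $l$ and $\eps$.
\end{prop}

\begin{proof}
{\bf a)} We linearize $\cF$ at $(\eta,\Phi)=U^0+U$, which need not be a
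solution, in the direction $(v,\psi)$. Put $\zeta=JM^{-1}v$ and
$b=M^{-T}\cG\Phi$. By Piola's identity, the variation of $J$ is $\dv\zeta$. The
variation of the first component of $\cF$, multiplied by $M^T$, is
\begin{equation}\label{var}
M^T\big(\D_t^2v-Dg(t,\eta)v\big)-(Dv)^Tb+\cG\psi .
\end{equation}
We have $(Dv)^Tb=\na(v\cdot b)-(Db)^Tv$. For any constant $\Lambda$,
\[
v\cdot b=J^{-1}\zeta\cdot\cG\Phi=c\,\zeta_n+\vp\,e\cdot\zeta,\qquad
c=\frac{a+1}J\,\Phi+\Lambda\vp,\quad e=\frac{\na\Phi}J-\Lambda\na\vp .
\]
Moreover $\na(\vp\,e\cdot\zeta)=\cG(e\cdot\zeta)-a(e\cdot\zeta)\na\vp$. So,
with $\phi=\psi-e\cdot\zeta$, the expression \eqref{var} equals
$\cP\zeta-\na(c\zeta_n)+\cG\phi$, where
\[
\cP\zeta=\big(M^T\D_t^2-M^TDg(t,\eta)+(Db)^T\big)(J^{-1}M\zeta)
+a(e\cdot\zeta)\na\vp .
\]
Thus $\cN'(U)(v,\psi)=(f_1,f_2)$ is exactly the system \eqref{lin}, with
$A_2=J^{-1}M^TM$, $F=M^Tf_1$ and $h=f_2$.

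Fix $\Lambda$ so that $c>0$ on $Q$ when $U=0$. Then \eqref{pos} holds
uniformly for $|U|_3<\eps$ if $\eps$ is small, and Theorem \ref{key} provides
the inverse $L(U)$.

\medskip
{\bf b)} All the coefficients above are smooth functions of $(t,x)$ and of the
derivatives of $U$ of order at most $3$. Let $l_0=r+12$, $|U|_{l_0}<\eps$,
$|f|_{l_0}=1$ and $N\ge r$. Define $\lambda\ge1$ by
\[
\lambda^N=|f|_{N+l_0}+|U|_{N+l_0}.
\]
By \eqref{interp}, $U$ and $f$ have margin $r+9$. Hence \eqref{hyp} holds with
$K$ independent of $U$ and $f$. By \eqref{est} and the Leibniz rule,
$v=J^{-1}M\zeta$ and $\psi=\phi+e\cdot\zeta$ satisfy
$|(v,\psi)|_{N-r}\le C\lambda^N$. The Leibniz and chain rules alone give
$|\cN'(U)f|_N+|\cN''(U)(f,f)|_N\le C\lambda^N$. By homogeneity in $f$, these
bounds imply \eqref{tame} with $l=l_0+r$.
\end{proof}

\section{Proof of the main results}

\noindent{\bf Existence of a smooth flow.}

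\noindent{\it A formal solution.}
We look for series $\eta\sim\sum t^k\eta_k$ and $\Phi\sim\sum t^k\Phi_k$, with
$\eta_0=x$ and $\eta_1=u_0$. Since $\dv u_0=0$, we have $J=1+O(t^2)$. For
$k\ge0$, consider the coefficient of $t^k$ in the first component of $\cF$ and
that of $t^{k+2}$ in the second. They vanish when
\[
(k+2)(k+1)\eta_{k+2}+\cG\Phi_k=F_k,\qquad\dv\eta_{k+2}=h_k ,
\]
where $F_k$ and $h_k$ depend only on $\eta_0,\dots,\eta_{k+1}$ and
$\Phi_0,\dots,\Phi_{k-1}$. Taking the divergence, Corollary \ref{ell} gives
$\Phi_k$, and then $\eta_{k+2}$, in $C^\infty(\overline\Omega)$. For $k=0$ we
have $F_0=g(0,\cdot)$ and $2h_0=\tr((Du_0)^2)$, which gives \eqref{Phi0}.

Borel's lemma yields a smooth $U^0$ with these Taylor series, so that
$\cF(U^0)\in E$. By \eqref{sign}, $U^0$ satisfies the assumptions of
Proposition \ref{proptame} on some interval $[0,T]$.

\medskip
\noindent{\it Correction of the formal solution.}
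Let $\chi\in C_c^\infty(\RR)$ be equal to $1$ on $[0,1]$. Because $\cF(U^0)$ is
flat at $t=0$, $\chi(t/\tau)\cF(U^0)$ tends to $0$ in $E$ as $\tau\to0$. By
Theorem \ref{NM}, for small $\tau$ there is $U\in E$ with
$\cN(U)=-\chi(t/\tau)\cF(U^0)$. Then $(\eta,\Phi)=U^0+U$ solves \eqref{Lag} on
$[0,\tau]$. We rename this interval $[0,T]$.

\bigskip
\noindent{\bf Regularity in Eulerian variables.}
Extend $\eta-x$ to a function in $C_c^\infty([0,T]\times\RR^d)$ vanishing at
$t=0$. After decreasing $T$, each $\eta(t)$ is a diffeomorphism of $\RR^d$, and
$\Phi>0$ on $[0,T]\times\D\Omega$. The field $u=\D_t\eta\circ\eta^{-1}$ is
divergence free in $\eta(t,\overline\Omega)$. Its flux form therefore pulls
back to a closed $(d-1)$-form on $\overline\Omega$. As $\D\Omega$ is connected,
this form has a primitive, smooth on $Q$. Extend the primitive with compact
support, differentiate it and push it forward by $\eta$. We obtain a
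divergence free field $u\in C_c^\infty([0,T]\times\RR^d)$, unchanged in the
fluid.

Extend $\vp$ to a smooth function which is negative outside $\overline\Omega$
and constant near infinity, and let $R$ be its transport by $u$. Let $P$ be a
smooth extension of $\Phi\circ\eta^{-1}$. Put $\rho=R_+^a$ and
$p=R_+^{a+1}P\in C^1$. The momentum equation holds in $\{R>0\}$ by
\eqref{Lag}, and all its terms vanish elsewhere. This proves parts i) and ii)
of Theorem \ref{main}.

\bigskip
\noindent{\bf Uniqueness of Lipschitz solutions.}
Let $B=g-\D_tu-u\cdot\na u$, so that $\rho B=\na p$. On $\{R=0\}$ we have
$B=(a+1)P\na R$. Choose a smooth function $\Pi>0$ on $[0,T]\times\RR^d$ which
equals $P$ on this hypersurface. Then
\begin{equation}\label{B}
B=(a+1)\Pi\na R+R\,B_1,\qquad B_1\in C^\infty([0,T]\times\RR^d).
\end{equation}

Let $(\tilde\rho,\tilde u)$ be another Lipschitz solution. Put $w=\tilde u-u$,
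$D_t=\D_t+\tilde u\cdot\na$, and
\[
\cH=a\tilde\rho^{\,1+1/a}-(a+1)R\tilde\rho+R_+^{a+1}.
\]
Young's inequality gives $\cH\ge0$, with equality only when $\tilde\rho=\rho$.
All the integrands below are supported in a fixed compact set. We
differentiate the integrals along the measure preserving flow of $\tilde u$.

The fields $\tilde\rho(D_t\tilde u-g)$ and $\rho B$ are bounded gradients with
compact support. Since $d\ge2$, they have compactly supported potentials, so
they are orthogonal to $w$. Hence
\[
\frac d{dt}\int\frac12\tilde\rho|w|^2
=\int(\tilde\rho-\rho)B\cdot w-\int\tilde\rho\,(w\cdot\na u)\cdot w .
\]
From $D_t\tilde\rho=0$ and $D_tR=w\cdot\na R$ we get
\[
\frac d{dt}\int\Pi\cH
=\int(D_t\Pi)\cH-(a+1)\int\Pi(\tilde\rho-\rho)\,w\cdot\na R .
\]
By \eqref{B}, the terms in $\na R$ cancel in the sum. So
$\cE=\int(\frac12\tilde\rho|w|^2+\Pi\cH)$ satisfies
\begin{equation}\label{rel}
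\frac{d\cE}{dt}\le C\cE+C\int|R|\,|\tilde\rho-\rho|\,|w| .
\end{equation}

Recall that $w$ and $R$ are bounded. Where $R\le0$, we have
$|R|\,|\tilde\rho-\rho|\le\cH$. Where $R>0$, put $s=\tilde\rho/\rho$. Then
$\cH=R\rho\,\Gamma(s)$, where $\Gamma(s)=as^{1+1/a}-(a+1)s+1$ is convex, with
$\Gamma(1)=\Gamma'(1)=0$ and $\Gamma''>0$. If $|s-1|\ge\frac12$, then
$R\,|\tilde\rho-\rho|\le C\cH$. If $|s-1|\le\frac12$, then
\[
R\,|\tilde\rho-\rho|\,|w|\le R\rho(s-1)^2+R\rho|w|^2\le C\cH+C\tilde\rho|w|^2 .
\]
So the last integral in \eqref{rel} is at most $C\cE$. Since $\cE(0)=0$,
Gronwall's lemma gives $\cE=0$, that is, $\tilde\rho=\rho$ and $\rho w=0$. The
proof of Theorem \ref{main} is complete. \qed

\bigskip
\noindent{\bf Ill-posedness for the opposite sign.}
We prove Proposition \ref{ill}. Since $\cG(-\frac1{2a+2})=x$, $\overline U$
solves \eqref{Lag}. Suppose that $T$, $m$ and $C$ exist. Identify $\RR^2$ with
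$\mathbb C$, let $w(z)=\bar z^k$, and take $u_1=u_0+\eps w$. Along a sequence
$\eps\to0$, $(U-\overline U)/\eps$ converges in $C^2$ to a solution $(v,\psi)$
of the linearized equations. It satisfies $v(0)=0$, $\D_tv(0)=w$ and
$|v|\le C'k^m$.

Let $\D_j$ denote derivatives in $X=O_tx$, and let $\D_t$ be taken at fixed
$x$. Put $\rho=\vp^a$ and $p=-\vp^{a+1}/(2a+2)$, so that $\D_jp=\rho X_j$. With
summation over repeated indices, the linearized equations are
\[
\rho\,\D_t^2v_j=\D_ip\,\D_jv_i-\D_j(\vp^{a+1}\psi),\qquad\D_iv_i=0 .
\]
As a function of $X$, the field $w$ is antiholomorphic and homogeneous of
degree $k$. Thus $\D_jw_j=0$ and $X_j\D_iw_j=X_j\D_jw_i=kw_i$. Integrating by
parts, $\gamma(t)=\int\rho\,v\cdot w\,dx$ satisfies
\[
\gamma''=\int\D_ip\,w_j\D_jv_i=-\int p\,\D_iw_j\,\D_jv_i
=\int\D_jp\,v_i\,\D_iw_j=k\gamma .
\]
Now $\gamma(0)=0$ and $\gamma'(0)=\int\vp^a|x|^{2k}\ge c_ak^{-a-1}$ with
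$c_a>0$. Hence $\gamma(T)\ge c_ak^{-a-3/2}\sinh(\sqrt k\,T)$. For large $k$
this contradicts $|v|\le C'k^m$. \qed

\begin{thebibliography}{99}\small

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes
quasi-lin\'eaires hyperboliques multidimensionnels, {\it Comm. PDE} 14 (1989),
173--230.

\bibitem{BV} H. Beir\~ao da Veiga, A. Valli, Existence of $C^\infty$ solutions
of the Euler equations for nonhomogeneous fluids, {\it Comm. PDE} 5 (1980),
95--107.

\bibitem{BCM} P. Bolley, J. Camus, G. M\'etivier, Estimations de Schauder et
r\'egularit\'e h\"old\'erienne pour une classe de probl\`emes aux limites
singuliers, {\it Comm. PDE} 11 (1986), 1135--1203.

\bibitem{BM} D. Bresch, G. M\'etivier, Global existence and uniqueness for the
lake equations with vanishing topography: elliptic estimates for degenerate
equations, {\it Nonlinearity} 19 (2006), 591--610.

\bibitem{CLM} D. C\'ordoba, A. La\'in-Sanclemente, L. Mart\'inez-Zoroa,
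Vorticity blow-up for the 2D incompressible non-homogeneous Euler equations
with uniform $C^{1,\sqrt{4/3}-1-\eps}$ force, arXiv:2605.29866.

\bibitem{CS1} D. Coutand, S. Shkoller, Well-posedness of the free-surface
incompressible Euler equations with or without surface tension, {\it J. Amer.
Math. Soc.} 20 (2007), 829--930.

\bibitem{CS2} D. Coutand, S. Shkoller, Well-posedness in smooth function spaces
for the moving-boundary three-dimensional compressible Euler equations in
physical vacuum, {\it Arch. Ration. Mech. Anal.} 206 (2012), 515--616.

\bibitem{Daf} C. Dafermos, The second law of thermodynamics and stability,
{\it Arch. Ration. Mech. Anal.} 70 (1979), 167--179.

\bibitem{Da} R. Danchin, On the well-posedness of the incompressible
density-dependent Euler equations in the $L^p$ framework, {\it J. Differential
Equations} 248 (2010), 2130--2170.

\bibitem{DF} R. Danchin, F. Fanelli, The well-posedness issue for the
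density-dependent Euler equations in endpoint Besov spaces, {\it J. Math. Pures
Appl.} 96 (2011), 253--278.

\bibitem{DM} R. Danchin, P. B. Mucha, The incompressible Navier--Stokes
equations in vacuum, {\it Comm. Pure Appl. Math.} 72 (2019), 1351--1385.

\bibitem{Eb} D. Ebin, The equations of motion of a perfect fluid with free
boundary are not well posed, {\it Comm. PDE} 12 (1987), 1175--1201.

\bibitem{GS} C. Goulaouic, N. Shimakura, R\'egularit\'e h\"old\'erienne de
certains probl\`emes aux limites elliptiques d\'eg\'en\'er\'es, {\it Ann.
Scuola Norm. Sup. Pisa} 10 (1983), 79--108.

\bibitem{Ha} R. Hamilton, The inverse function theorem of Nash and Moser,
{\it Bull. Amer. Math. Soc.} 7 (1982), 65--222.

\bibitem{IT} M. Ifrim, D. Tataru, The compressible Euler equations in a
physical vacuum: a comprehensive Eulerian approach, {\it Ann. Inst. H.
Poincar\'e C} 41 (2024), 405--495.

\bibitem{JM} J. Jang, N. Masmoudi, Well-posedness of compressible Euler
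equations in a physical vacuum, {\it Comm. Pure Appl. Math.} 68 (2015),
61--111.

\bibitem{La} D. Lannes, Well-posedness of the water-waves equations, {\it J.
Amer. Math. Soc.} 18 (2005), 605--654.

\bibitem{Li1} H. Lindblad, Well-posedness for the linearized motion of an
incompressible liquid with free surface boundary, {\it Comm. Pure Appl. Math.}
56 (2003), 153--197.

\bibitem{Li2} H. Lindblad, Well-posedness for the motion of an incompressible
liquid with free surface boundary, {\it Ann. of Math.} 162 (2005), 109--194.

\bibitem{Lions} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics,
Vol.~1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{LZ} S. \L ojasiewicz Jr., E. Zehnder, An inverse function theorem in
Fr\'echet-spaces, {\it J. Funct. Anal.} 33 (1979), 165--174.

\bibitem{Ma} J. Marsden, Well-posedness of the equations of a non-homogeneous
perfect fluid, {\it Comm. PDE} 1 (1976), 215--230.

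\bibitem{St} E. Stein, {\it Singular Integrals and Differentiability Properties
of Functions}, Princeton University Press, 1970.

\bibitem{Wu} S. Wu, Well-posedness in Sobolev spaces of the full water wave
problem in 3-D, {\it J. Amer. Math. Soc.} 12 (1999), 445--495.

\end{thebibliography}
\end{document}
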